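\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{{\mathcal M}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title[Asymptotics of quantum $SU(2)$ representations]{On the
Freedman--Krushkal asymptotics of quantum $SU(2)$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} Freedman and Krushkal showed that quantum $SU(2)$
representations in genus zero have almost invariant vectors, and used
them to exhibit the failure of Kazhdan's property (T) for spherical and
hyperelliptic mapping class groups. We give a short proof, based on a
cross ratio of four one-dimensional quantum representations. We also
derive their second theorem, the convergence of the torus
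representations to the metaplectic representation, from the Poisson
summation formula.

\medskip

\section{Introduction and statement of results}

At each level $k$, the $SU(2)$ topological quantum field theory assigns
to a surface with labelled boundary a finite-dimensional projective
unitary representation of its mapping class group. Freedman and Krushkal
\cite{FK} proposed using the limit $k\to\infty$ to test these groups for
Kazhdan's property (T), and carried this out in genus zero. Andersen
\cite{A} pursued the approach for closed surfaces. Limits of the
associated representations on endomorphisms were found by March\'e and
Narimannejad \cite{MN} and by Costantino and Martelli \cite{CM}. This
note gives simpler proofs of the two principal theorems of \cite{FK}.

{\bf Notation.} We write $\M_0^n$ for the mapping class group of the
sphere with $n$ holes, the boundary being fixed pointwise. The group of
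the sphere with $n$ marked points, which may be permuted, is $\M_{0,n}$,
and $\Pn\subset\M_{0,n}$ is the subgroup of index $n!$ fixing each point.
The hyperelliptic group $\M_g^J$ is the centralizer of the hyperelliptic
involution in the group $\M_g$ of the closed surface of genus $g$.

\begin{thm}[\cite{FK}, Theorem 1] \label{T theorem}
Let $n\geq 4$. There is a sequence of quantum $SU(2)$ representations of
$\M_0^n$, one for each level $k\geq 3$, with almost invariant vectors
and without non-zero invariant vectors. Quantum representations also give
explicit sequences of unitary representations with these two properties
for $\M_{0,n}$ and for $\M_g^J$, $g\geq 1$. Hence none of these groups
has property (T).
\end{thm}

The restriction on $n$ is necessary, since $\M_{0,n}$ is finite for
$n\leq 3$. The last sentence of the theorem also follows from the
classical surjection of $\Pn$ onto a free group, see Korkmaz \cite{Ko}.
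The content of the theorem is that quantum representations detect this
failure of rigidity.

The proof in \cite{FK} lets the boundary labels tend to infinity more
slowly than $\sqrt k$. It estimates the action of Dehn twists on a sum
of basis vectors and passes to $\rho_k\otimes\bar\rho_k$. It then locates
the invariant vectors when $k+2$ is prime, and shows that the chosen
vectors stay away from them. These steps become unnecessary if the labels
are chosen so that the representation is a character.

\begin{lemma} \label{character}
Let $k\geq 2$ and $\theta=e^{-4\pi i/(k+2)}$. Label two holes $p\neq q$
by $2$ and all other holes by $0$. The resulting quantum representation
$\chi_{pq}$ of $\M_0^n$ is one-dimensional. The Dehn twist along a curve
acts by $\theta$ if the curve separates $p$ from $q$, and by $1$ otherwise.
\end{lemma}

The boundary twists cancel in the cross ratio
$\chi_{13}\chi_{24}/\chi_{12}\chi_{34}$, which is therefore a character
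of $\Pn$. It is non-trivial for $k\geq 3$ and tends to $1$, and theorem
\ref{T theorem} follows by inducing it to the full group. The labels
used in \cite{FK} are not needed for the theorem, but we treat them too
in proposition \ref{labels}.

The second result concerns the closed torus.

\begin{thm}[\cite{FK}, Theorem 2] \label{convergence}
As $k\to\infty$, the quantum $SU(2)$ representations of
$\M_1\cong SL(2,\Z)$ tend in the Fell topology to the metaplectic
representation on the odd functions in $L^2(\R)$. This holds both for the
central extension of $SL(2,\Z)$ by $\Z$ and for the linear
representations of $PSL(2,\Z)$ obtained by adjusting phases.
\end{thm}

In \cite{FK} the actions of two generators are compared approximately,
using step functions. We use a map which intertwines the representations
exactly, so that all group elements, and the phases, are handled at once.
This map is classical. It belongs to Weil's treatment of theta functions
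\cite{We} and underlies the quantization of torus maps by Hannay and
Berry \cite{HB}; see also \cite{DJ}.

Section \ref{quantum} states the facts about quantum representations
that we use and proves lemma \ref{character}. Theorem \ref{T theorem} is
proved in section \ref{property T}, and theorem \ref{convergence},
independently, in section \ref{metaplectic}. We close with two comments.

\section{Quantum $SU(2)$ representations} \label{quantum}

We recall the standard description of these representations \cite{BHMV},
\cite{Tu}, in the normalization of \cite{FK}. Put $r=k+2$. A {\em label}
is an integer between $0$ and $k$. Three labels are {\em admissible} if
they satisfy the triangle inequalities and their sum is even and at most
$2k$.

A labelling of the $n$ holes of the sphere determines a unitary
representation $\rho_k$ of $\M_0^n$. (There is no projective ambiguity in
genus zero.) The {\em spine} dual to a pants decomposition is a trivalent
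tree with one leg for each hole. Each spine gives an orthonormal basis of
the representation space, indexed by the labellings of its edges which
are admissible at every vertex and have the given values on the legs. If
a curve $\gamma$ is dual to an edge, the Dehn twist $\tau_\gamma$ is
diagonal in this basis. Its eigenvalue is
\begin{equation} \label{twist}
e^{-\pi i\, l(l+2)/2r},
\end{equation}
where $l$ is the label of that edge. Every simple closed curve not
bounding a disk is dual to an edge, possibly a leg, of some spine.

For the closed torus there is an orthonormal basis $e_0,\ldots,e_k$. The
generator
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
multiplies $e_l$ by (\ref{twist}), and
$S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
acts by the matrix
\begin{equation} \label{fourier}
S_{l,m}=\sqrt{2/r}\,\sin\big(\pi(l+1)(m+1)/r\big).
\end{equation}

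\begin{proof}[Proof of lemma \ref{character}]
Take any spine. If an admissible triple contains a $0$, its other two
labels are equal. Working inward from the legs labelled $0$, we see that
every edge off the path from $p$ to $q$ has label $0$. By the same rule
every edge on the path has label $2$. This labelling is admissible for
$k\geq 2$, so the dimension is one. An edge lies on the path exactly when
its dual curve separates $p$ from $q$. Now apply (\ref{twist}) with $l=2$
and $l=0$.
\end{proof}

\section{Kazhdan's property (T)} \label{property T}

A sequence of unitary representations $\sigma_k$ of a discrete group $G$
{\em has almost invariant vectors} if there are unit vectors $v_k$ with
$|\sigma_k(g)v_k-v_k|\to 0$ for every $g\in G$. Property (T) requires
that any unitary representation containing such a sequence of vectors
also contain a non-zero invariant vector. So if no $\sigma_k$ has one,
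the sum $\bigoplus\sigma_k$ shows that $G$ does not have property (T).

We use three standard facts about mapping class groups.
\begin{enumerate}
\item[(a)] $\M_0^n$ is generated by Dehn twists \cite[Chapter 4]{FM}.
\item[(b)] $\Pn$ is the quotient of $\M_0^n$ by the central subgroup
generated by the boundary twists \cite[Chapter 3]{FM}.
\item[(c)] For $g\geq 2$ the group $\M_g^J$ surjects onto $\M_{0,2g+2}$
\cite{BH}. The group $\M_1^J=SL(2,\Z)$ surjects onto the stabilizer of a
marked point in $\M_{0,4}$ \cite[Section 3]{AMU}.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{T theorem}]
Let $k\geq 3$, so that $\theta^2\neq 1$. Each character $\chi_{pq}$ is
non-trivial. Since $\theta\to 1$ as $k\to\infty$, lemma \ref{character}
and (a) give $\chi_{pq}(g)\to 1$ for every $g\in\M_0^n$. This is the
first assertion.

Now consider
\[
\psi_k=\chi_{13}\otimes\chi_{24}\otimes\bar\chi_{12}\otimes\bar\chi_{34}.
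\]
The boundary twist at each of the holes $1,2,3,4$ acts by
$\theta\bar\theta=1$, and the other boundary twists act trivially on all
four factors. By (b), $\psi_k$ is a character of $\Pn$, and
$\psi_k\to 1$ pointwise. It is non-trivial, because the twist along a
curve enclosing just the holes $1$ and $2$ acts by $\theta^2$.

Let $G$ be any group with $\Pn\subset G\subset\M_{0,n}$, and let
$\sigma_k$ be the representation of $G$ induced from $\psi_k$. Thus $G$
acts by right translation on the functions
\[
F\colon G\to\C,\qquad F(hg)=\psi_k(h)F(g)\quad(h\in\Pn,\ g\in G).
\]
Here $|F|^2$ is the average of $|F(x)|^2$ over a fixed finite set $X$ of
representatives for $\Pn\backslash G$. An invariant function is constant,
and hence zero since $\psi_k$ is non-trivial. Let $v_k$ be the unit
vector equal to $1$ on $X$. Given $g\in G$ and $x\in X$, write $xg=hx'$
with $h\in\Pn$ and $x'\in X$. Then
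\[
(\sigma_k(g)v_k)(x)=\psi_k(h)\longrightarrow 1=v_k(x),
\]
so the $v_k$ are almost invariant. Taking $G=\M_{0,n}$ settles the
spherical case. Pulling $\sigma_k$ back along the surjections in (c)
settles the hyperelliptic case.
\end{proof}

For completeness we also recover the conclusions of \cite{FK} for the
particular labels used there. The bound on interior labels below is
theirs. Using a single eigenvector in place of their sum removes the
assumptions that $r$ be prime and that the labels tend to infinity.

\begin{prop} \label{labels}
Suppose the boundary labels have sum $L=o(\sqrt k)$. Then
$\|\rho_k(g)-1\|\to 0$ for every $g\in\M_0^n$. Suppose moreover that
$n\geq 4$ and all labels equal $a=a(k)\geq 1$, with $na$ even. Then the
representations $\rho_k\otimes\bar\rho_k$ of $\Pn$ have, for large $k$,
almost invariant vectors orthogonal to all invariant vectors.
\end{prop}

\begin{proof}
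By the triangle inequalities every label on any spine is at most $L$.
So (\ref{twist}) gives $\|\rho_k(\tau_\gamma)-1\|\leq\pi L(L+2)/2r\to 0$,
and the first claim follows from (a). The boundary twists act by scalars,
so $\rho_k\otimes\bar\rho_k$ descends to $\Pn$, and every sequence of unit
vectors in it is almost invariant.

Take the spine consisting of a path of $n-1$ edges with a leg attached at
each interior vertex. For $b=0,2$, label the path by
$(a,b,a,0,a,\ldots,0,a)$ if $n$ is even, and by $(a,b,a,a,\ldots,a)$ if
$n$ is odd, in which case $a$ is even. For large $k$ these labellings are
admissible and give basis vectors $u_b$. The twist dual to the second
edge multiplies $u_2\otimes\bar u_0$ by $\theta\neq 1$. This vector is
therefore orthogonal to every invariant vector.
\end{proof}

\section{The metaplectic representation and the modular group}
\label{metaplectic}

The odd functions in $L^2(\R)$ form an irreducible component of the
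metaplectic representation of $SL(2,\R)$ \cite[Chapter 4]{Fo}. It
restricts to a projective representation of
$PSL(2,\Z)=\langle S,T\mid S^2=(ST)^3=1\rangle$. Up to phases, the
generators act by
\[
S_\infty f=-i\check f,\qquad T_\infty f(x)=e^{-\pi i x^2}f(x),
\]
where $\check f(x)=\int e^{2\pi ixy}f(y)\,dy$. These operators and their
inverses preserve the space ${\mathcal S}$ of odd Schwartz functions.

The quantum representation has a well-known description of the same form.
Put $N=2r$, and let $V_k$ be the space of odd functions in
$\ell^2(\Z/N\Z)$. Identify $e_l$ with
$(\delta_{l+1}-\delta_{-l-1})/\sqrt2$, and define
\[
S_ku(j)=\frac{-i}{\sqrt N}\sum_{m\bmod N}e^{2\pi ijm/N}u(m),\qquad
T_ku(j)=e^{-\pi ij^2/N}u(j).
\]
Since $N$ is even, $e^{-\pi ij^2/N}$ depends only on $j\bmod N$. Formulas
(\ref{twist}) and (\ref{fourier}) say that $\rho_k(S)=S_k$ and
$\rho_k(T)=e^{\pi i/N}T_k$. Define $\Phi_k\colon{\mathcal S}\to V_k$ by
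\[
\Phi_kf(j)=N^{-1/4}\sum_{m\equiv j\bmod N}f(m/\sqrt N).
\]

\begin{lemma} \label{intertwiner}
The map $\Phi_k$ is onto, and $\Phi_kS_\infty=S_k\Phi_k$,
$\Phi_kT_\infty=T_k\Phi_k$. If $h,f\in{\mathcal S}$ and $f$ has compact
support, then $(\Phi_kh,\Phi_kf)\to(h,f)$.
\end{lemma}

\begin{proof}
Odd bump functions concentrated near $\pm(l+1)/\sqrt N$ map onto the
multiples of $e_l$, so $\Phi_k$ is onto. The identity for $T$ holds
because $e^{-\pi im^2/N}$ depends only on $m\bmod N$. The identity for
$S$ is, after multiplication by $-iN^{-3/4}$, the Poisson summation
formula
\[
\sum_{m\in\Z}e^{2\pi ijm/N}f(m/\sqrt N)
=\sqrt N\sum_{t\in\Z}\check f\big((j+tN)/\sqrt N\big).
\]
Finally,
\[
(\Phi_kh,\Phi_kf)=\frac1{\sqrt N}\sum_{x\in\Z/\sqrt N}\overline{f(x)}\,
\sum_{t\in\Z}h(x+t\sqrt N),
\]
where $x$ runs over the integer multiples of $1/\sqrt N$. The terms with
$t=0$ form a Riemann sum for $(h,f)$. Since $h(y)=O(y^{-2})$, the sum
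over $t\neq0$ is $O(1/N)$ uniformly on the support of $f$, and its
contribution tends to zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{convergence}]
Let $W$ be any word in two letters and their inverses, and let
$f,f'\in{\mathcal S}$ have compact support. Lemma \ref{intertwiner} gives
\begin{equation} \label{limit}
\begin{split}
\big(W(S_k,T_k)\Phi_kf,\Phi_kf'\big)
&=\big(\Phi_kW(S_\infty,T_\infty)f,\Phi_kf'\big)\\
&\longrightarrow\big(W(S_\infty,T_\infty)f,f'\big).
\end{split}
\end{equation}
Such functions are dense among the odd functions in $L^2(\R)$, and the
empty word gives $|\Phi_kf|\to|f|$. So any finite set of matrix
coefficients of the limit is approximated, on any finite set of words,
by matrix coefficients of $V_k$ for all large $k$. This gives convergence
in the Fell topology.

The conclusion persists if the generators are multiplied by convergent
phases. As $e^{\pi i/N}\to1$, it applies to $\rho_k(S)$ and $\rho_k(T)$
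themselves, and hence to the central extension. For the linear version,
note that $S_\infty^2=1$ and that $(S_\infty T_\infty)^3$ is a scalar $c$.
Because $\Phi_k$ is a surjective intertwiner, $S_k^2=1$ and
$(S_kT_k)^3=c$ for every $k\geq 0$. At $k=0$ we have $S_0=1$ and
$T_0=e^{-\pi i/4}$, so $c=e^{-3\pi i/4}$. Thus
\[
S\mapsto S_k,\qquad T\mapsto e^{\pi i/4}T_k\qquad(0\leq k\leq\infty)
\]
are linear representations of $PSL(2,\Z)$, and they converge by
(\ref{limit}).
\end{proof}

\section{Comments}

{\bf 1. A formula for the characters.} Filling all holes except $p$ and
$q$ with disks leaves an annulus, and defines a homomorphism
$w_{pq}\colon\M_0^n\to\M_0^2\cong\Z$. Comparing values on Dehn twists
gives $\chi_{pq}=\theta^{w_{pq}}$. Hence
\[
\psi_k=e^{-4\pi iw/(k+2)},\qquad w=w_{13}+w_{24}-w_{12}-w_{34},
\]
and $w$ is a non-zero homomorphism $\Pn\to\Z$. So the classical
obstruction to property (T), a finite index subgroup with non-zero first
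cohomology \cite{Ko}, is already visible in the smallest quantum
representations.

{\bf 2. Higher genus.} For $g\geq3$ the group $\M_g$ is perfect
\cite[Chapter 5]{FM}, so it has no non-trivial characters. The proof of
theorem \ref{T theorem} says nothing about property (T) for these groups.

\end{document}
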